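\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\pib}{\pi_{\textnormal{b}}}
\newcommand{\pih}{\widehat{\pi}_n}
\newcommand{\dtv}{\textnormal{d}_{\textnormal{TV}}}
\newcommand{\win}{\textsf{win}}
\newcommand{\lose}{\textsf{lose}}
\newcommand{\on}{\textsf{on}}
\newcommand{\off}{\textsf{off}}

\title{Is realizability enough for offline\\ reinforcement learning from trajectories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

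\begin{document}
\maketitle

\begin{abstract}
For a Markov decision process with horizon $H$, we study how many logged trajectories are needed to learn a near-optimal policy. We assume only that a known finite class contains the optimal value function, and that the data cover every policy up to a factor $C$. Chen and Jiang conjectured that no polynomial sample size suffices under these assumptions. The conjecture is known to hold when the data are isolated transitions. We prove it for complete trajectories, and we find the minimax rate, which depends on whether the logging probabilities are known. If they are unknown, the sample size is exponential in $H$ for every $C>2$, and its logarithm is close to $H\log C$ for large $C$. If they are known and at least $\alpha$, it is superpolynomial already for $C$ of order $H^3$, and it equals $\exp\{(1+o(1))\sqrt{2H\log(1/\alpha)\log C}\}$ whenever $\log H\ll\log C\ll H$. The lower bounds use two actions and two candidate functions, and rest on a finite-population construction from distribution-free inference.
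\end{abstract}

\section{Introduction}
Suppose that we want to choose a policy for a sequential decision problem, using only records of past episodes. We model the problem as a Markov decision process (MDP) with horizon $H$. At step $h$ the system is in a state $X_h\in\Xcal_h$, an action $A_h$ is chosen from a finite set, and the pair $(X_h,A_h)$ determines the distribution of a reward $R_h$ and of the next state. The sets $\Xcal_h$ are disjoint, there are at least two actions, and rewards are scaled so that $\sum_h|R_h|\leq1$. The data are $n$ independent trajectories $(X_1,A_1,R_1,\dots,X_H,A_H,R_H)$, with actions drawn from a \emph{logging policy} $\pib(a\mid x)$. We call the numbers $\pib(a\mid x)$ the propensities.

Write $J(\pi)$ for the expected total reward of a policy $\pi$, $J^\star$ for its maximum, and $Q^\star(x,a)$ for the optimal action-value function. If the state space is so large that no state is seen twice, we need some assumption that lets us generalize across states. The analogue of a well-specified regression model is \emph{realizability}: we are given a finite class $\Fcal$ of functions with values in $[-1,1]$, and
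\begin{equation}\label{eqn:realizable}
Q^\star\in\Fcal.
\end{equation}
We also need the data to visit the places where other policies would go. The classical condition, known as (all-policy) concentrability, is
\begin{equation}\label{eqn:coverage}
\Prob_{\pi}\{(X_h,A_h)\in E\}\leq C\cdot\Prob_{\pib}\{(X_h,A_h)\in E\}\quad\textnormal{for all $\pi$, $h$, and sets $E$}.
\end{equation}
We refer to~\eqref{eqn:coverage} as \emph{coverage}. It forces $C\geq2$.

Standard methods such as fitted value iteration need a third assumption, namely that $\Fcal$ is closed under the Bellman operator \citep{munos2008finite,chen2019information}. This assumption has no counterpart in regression, and enlarging $\Fcal$ can destroy it. \citet{chen2019information} conjectured that it cannot simply be dropped: under~\eqref{eqn:realizable} and~\eqref{eqn:coverage} alone, no algorithm reaches accuracy $\eps$ with a sample size polynomial in $H$, $C$, $\log|\Fcal|$, and $1/\eps$. \citet{foster2022offline} proved this for data consisting of isolated transitions, and left open the case of trajectories. A trajectory shows the long-term consequences of each action, so it can be far more informative than its transitions taken separately. Later work has treated trajectory data under other combinations of assumptions, with both negative and positive answers (Section~\ref{sec:related}). To our knowledge, the question as posed, for policy optimization under~\eqref{eqn:realizable} and~\eqref{eqn:coverage}, has remained open.

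\subsection{Summary of contributions}
We answer this question, and determine how fast the required sample size grows. The guarantee we study is the following.
\begin{definition}\label{def:learner}
An algorithm that maps $n\geq1$ trajectories to a policy $\pih$ is a \emph{$(C,\eps)$-learner} for $\Fcal$ if
\begin{equation}\label{eqn:learner}
\E\big[J^\star-J(\pih)\big]\leq\eps\quad\textnormal{for all MDPs and logging policies satisfying~\eqref{eqn:realizable} and~\eqref{eqn:coverage}}.
\end{equation}
A \emph{$(C,\eps,\alpha)$-learner} is also given $\pib$ as an input, and must satisfy~\eqref{eqn:learner} only when $\pib(a\mid X_h)\geq\alpha$ almost surely for all $a$ and $h$.
\end{definition}
\noindent The first notion describes observational data, and the second describes a randomized experiment. Coverage always implies the propensity bound with $\alpha=1/C$. We find that neither kind of learner can have polynomial sample size, but that the two rates are very different.
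\begin{itemize}
\item {\bf Unknown propensities lead to an exponential lower bound.}
Theorem~\ref{thm:unknown} shows that, for every $C>2$, a $(C,\eps)$-learner needs $e^{\Omega(H)}$ trajectories at a constant accuracy $\eps$. For large $C$, the bound is $C^{(1-O(\eps))H}$. This holds even when no action after the first has any effect on the state until the outcome of the episode is decided.
\item {\bf Known propensities do not give a polynomial rate.}
Theorem~\ref{thm:known} gives a lower bound of roughly $\exp\{\sqrt{2H\log(1/\alpha)\log C}\}$ for $(C,\eps,\alpha)$-learners. In particular, the conjecture holds even for trajectories in which every action is chosen by a fair coin.
\item {\bf Matching upper bounds.}
Theorem~\ref{thm:upperbd} analyzes a single algorithm whose sample size, up to polynomial factors, is $C^H$ in the first setting and $\exp\{\sqrt{2H\log(1/\alpha)\log C}\}$ in the second. As far as we know, the latter is the first guarantee under~\eqref{eqn:realizable} and~\eqref{eqn:coverage} that is subexponential in $H$. Corollary~\ref{cor:rates} shows that the leading constants in both exponents are sharp.
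\end{itemize}

\subsubsection{Conventions}
Algorithms may be randomized, and expectations include their randomness. The logging policy is Markov. The policies in~\eqref{eqn:coverage} may be randomized and may depend on the whole history. This does not change the condition, since the distributions of $(X_h,A_h)$ under any such policy are reproduced by a Markov policy. Logarithms are natural.

\subsection{Related work}\label{sec:related}
Our work connects the literature on offline reinforcement learning with the literature on the limits of assumption-free statistical inference.

\paragraph{Learning from realizability alone}
\citet{xie2021batch} obtain a polynomial sample size from~\eqref{eqn:realizable} under a stronger form of coverage, in which the data must dominate the next-state distribution from each individual state and action. Under~\eqref{eqn:coverage}, \citet{foster2022offline} give two lower bounds for isolated transitions, both valid even if the value function of every policy lies in $\Fcal$. The first has constant $C$, but uses data from states that no policy can reach. The second uses data generated by a mixture of policies, and needs $C$ to grow with the horizon. Exponential lower bounds are also known when coverage is required only for linear features \citep{wang2021statistical}.

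The closest work to ours is that of \citet{jia2024offline}. They show that polynomially many trajectories do not suffice to \emph{evaluate} a given policy, when the value function of that policy is realizable and that policy is covered with a coefficient polynomial in $H$. Their proof inserts stretches of steps in which one action redraws a hidden part of the state, and we borrow this device in Theorem~\ref{thm:known}. Covering all policies is more demanding, because a policy can use such an action to steer the hidden state. \citet{liu2026complexity} prove lower bounds for policy optimization, including with trajectory data, under partial coverage. In the positive direction, \citet{tkachuk2024trajectory} show that polynomially many trajectories do suffice under~\eqref{eqn:coverage} if the value function of \emph{every} policy is linear in known features.

\paragraph{Distribution-free inference}
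Our starting point is \citet[Lemma 1]{barber2020distribution}, which generalizes a construction of \citet[Proposition 5.1]{vovk2005algorithmic}. It shows that a distribution-free confidence interval for a label probability must also cover any suitably independent $[0,1]$-valued variable with the same conditional mean. The proof draws a large finite population and attaches a random value to each member. Within that population the value is a deterministic function of the features, yet a sample that contains no member twice cannot distinguish it from fresh noise. We use the same argument to place a hidden label inside a fully observed state. \citet{foster2022offline} and \citet{jia2024offline} hide information in a similar way, through random partitions of a large state space, so the new part of our lower bounds is the choice of what to hide. The gap between known and unknown propensities parallels the finding of \citet{robins1997toward} for estimating a mean with missing data.

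\paragraph{Algorithms}
Our algorithm compares candidates in pairs, as do \citet{xie2021batch}. As in \citet{liu2025model}, it builds test functions for the Bellman residual from the candidates themselves. It combines these comparisons with importance sampling \citep{precup2000eligibility} over blocks of steps. A rate of the form $e^{\Theta(\sqrt H)}$ was recently found by \citet{li2026sample} for a different problem, in which the learner has a realizable policy class and can run policies from a reset distribution.

\section{Main results: lower bounds}
We treat unknown and known propensities in turn. In all of our hard instances there are two actions and finitely many reachable states, and the only reward is a known function of the final state, equal to $\pm1$. Complete proofs of all results are in the Appendix.

\subsection{Unknown propensities}
Our first theorem shows that exponentially many trajectories may be needed as soon as $C$ exceeds its smallest possible value.
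\begin{theorem}\label{thm:unknown}
Let $H\geq4$.
\begin{enumerate}
\item[(a)] For every $C>2$ there are constants $\eps,c>0$, depending only on $C$, and a class $\Fcal$ with $|\Fcal|=2$, such that every $(C,\eps)$-learner for $\Fcal$ has $n\geq e^{c(H-3)}$.
\item[(b)] For every $C\geq30$ and $0<\eps\leq\frac1{64}$ there is a class $\Fcal$ with $|\Fcal|=2$ such that every $(C,\eps)$-learner for $\Fcal$ has
\[n\geq\big(4\eps\, C^{1-32\eps}\big)^{H-3}.\]
\end{enumerate}
\end{theorem}
\noindent For example, taking $\eps=1/(32\log C)$ in part (b) gives $n\geq(C/(8e\log C))^{H-3}$.

\subsubsection{A key lemma}
Both of our lower bounds follow from one reduction: an algorithm that works for all fully observed MDPs must also work when part of the state is hidden from it.

A \emph{labelled game} with $L$ stages has a finite set $\Scal_i$ of states at each stage $i$. Each state is a pair $s=(o,z)$, made up of an observation $o$ and a hidden label $z$. The first state $S_1$ has a given distribution. At stage $i$ an action $A_i\in\{0,1\}$ is chosen. Then, according to a distribution that depends on $(S_i,A_i)$, the game either moves to a state $S_{i+1}\in\Scal_{i+1}$ or \emph{settles} with a payoff $Y\in\{\pm1\}$. It must settle by stage $L$. We say that it settles \emph{with bias $b$} if $Y$ is drawn with mean $b$. The game also comes with a logging policy $\pib(a\mid s)$.

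The \emph{fair version} of the game is identical, except that it always settles with bias zero. The \emph{record} of a play is its sequence of observations and actions up to settlement, without the labels. Let $P$ and $P^\circ$ be the joint distributions of the record and $Y$ under $\pib$, in the game and in its fair version. The record has the same distribution in both, so
\begin{equation}\label{eqn:tv}
\dtv(P,P^\circ)=\tfrac12\,\E_P\big|\E_P[Y\mid\textnormal{record}]\big|.
\end{equation}

\begin{lemma}\label{keylemma}
Let $\alpha\leq\frac12$, and consider a labelled game with $H-2$ stages such that:
\begin{enumerate}
\item[(i)] its optimal action-value function does not depend on the label, and its optimal expected payoff is at least $\gamma>0$;
\item[(ii)] $\Prob_\pi\{S_i=s\}\leq C_0\cdot\Prob_{\pib}\{S_i=s,A_i=a\}$ for all $i,s,a$ and all policies $\pi$, including those that see the labels.
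\end{enumerate}
Let $\delta\in(0,1]$, $C\geq\max\{(1+\delta)C_0,\,2+28\delta\}$, and $\eps\leq\delta^2\gamma/8$. Then there is a class $\Fcal$ with $|\Fcal|=2$ and horizon $H$ such that every $(C,\eps)$-learner for $\Fcal$ has
\[n\geq\frac1{2\,\dtv(P,P^\circ)}.\]
If $\pib$ ignores the label and gives each action probability at least $\alpha$, then the same bound holds for $(C,\eps,\alpha)$-learners.
\end{lemma}
\noindent To prove this, we give each game state its own large population of random tags in $[0,1]$, and show the learner the observation together with one of these tags. The tag determines the label, so the result is an ordinary MDP, to which~\eqref{eqn:learner} applies. Until a tag is repeated, however, the tags are just independent noise.

\subsubsection{Proof sketch for Theorem~\ref{thm:unknown}}
The observation is a counter, which grows by independent Bernoulli increments whatever actions are taken. The label is the \emph{next} increment, and the logging policy tends to choose the action equal to the label. In the record, it therefore looks as though action $1$ causes the counter to rise.

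Now imagine a reward for an unusually high final count. If the apparent effect were real, always playing $1$ would earn this reward with high probability. Let $f$ be the optimal value function under that mistaken reading of the data. We can make $f$ the true optimal value function by occasionally settling the game early, with a bias proportional to the Bellman residual of $f$. This residual depends on the label, and has mean zero given the record. Early payoffs thus look like fair coin flips, and the only trajectories that separate $f$ from the zero function are those in which the count really is unusually high. These are exponentially rare.

\subsection{Known propensities}
The construction above breaks down if the propensities are revealed, since they would give away the label. Our second theorem uses a logging policy that does not look at the state at all.
\begin{theorem}\label{thm:known}
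Let $H\geq4$, $0<\alpha\leq\frac12$, $C\geq64H^3/\alpha$, and $\eps\leq\frac1{32}$. There is a class $\Fcal$ with $|\Fcal|=2$ such that every $(C,\eps,\alpha)$-learner for $\Fcal$ has
\[n\geq C^{-2}\exp\left\{\sqrt{2H\log\Big(\frac1\alpha\Big)\log\Big(\frac{\alpha C}{32H^2}\Big)}\right\}.\]
\end{theorem}
\noindent With $\alpha=\frac12$ and $C=128H^3$, the logging policy is uniform and the bound is $e^{\Omega(\sqrt{H\log H})}$.

\subsubsection{Proof sketch for Theorem~\ref{thm:known}}
The observation is now a switch. Action $1$ keeps it on, and otherwise it is redrawn, together with its label. The stages are divided into blocks, and in block $k$ a redrawn switch is on with probability about $\rho^{k}$, where $\rho$ is $1/C$ times a polynomial in $H$ and $1/\alpha$.

The label is an expiry date: a switch that is kept on settles the game at the end of either the current block or the next one. Hence no policy can carry probability across more than one block boundary, and this is what gives coverage of all policies. The payoffs cancel exactly, given the record, whenever the switch was drawn within the current block. To learn anything from block $k$, of length $T_k$, we must therefore see a switch that stays on throughout, which has probability about $\rho^k\alpha^{T_k}$. This is below $1/n$ if
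\[T_k\log(1/\alpha)\approx\log n-k\log C.\]
After $\log n/\log C$ blocks the switch is too rare to be seen at all. Summing the block lengths gives $H\approx(\log n)^2/(2\log(1/\alpha)\log C)$, which is the claimed rate.

\subsubsection{Consequences for related problems}
Since $|\Fcal|=2$, both theorems apply when $Q^\star$ is linear in two known features. The assumption of \citet{tkachuk2024trajectory}, that every policy has a linear value function, therefore cannot be weakened to linearity of $Q^\star$.

Both theorems also hold for policy evaluation. In our instances, the policy that always plays $1$ has action-value function $Q^\star$, and its value differs by at least $\delta\gamma$ between the two MDPs constructed for Lemma~\ref{keylemma}. By Markov's inequality, an estimate of this value with expected error at most $\delta\gamma/8$ identifies the MDP with probability $\frac34$, and this is all that the proof of the lemma uses.

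\section{Main results: upper bounds}
We now show that these rates can be attained. For $f\in\Fcal$, let $V_f(x)=\max_af(x,a)$, with $V_f(X_{H+1})=0$, and let $\pi_f$ be a greedy policy for $f$. Expectations without a subscript are under $\pib$, and we write $\|f\|_h^2=\E[f(X_h,A_h)^2]$, with $\|f\|_{H+1}=0$.

Fix a partition of $\{1,\dots,H\}$ into consecutive blocks of lengths $T_1,\dots,T_B$. For each step $h$, let $h^+$ be the first step of the next block, with $h^+=H+1$ in the last block. We will use importance sampling within blocks and coverage between blocks. The combined cost of the two is measured by
\[\Gamma=\max_{1\leq k\leq B}\ C^k\,\alpha^{-(T_k-1)}.\]

\subsection{An oracle comparison}
We first ask how a wrong candidate could be refuted if expectations under $\pib$ were known exactly. For $f,g\in\Fcal$, define the importance weights
\[W_h^f=\prod_{i=h+1}^{h^+-1}\frac{\mathbf{1}\{A_i=\pi_f(X_i)\}}{\pib(A_i\mid X_i)},\qquad
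W_h^{f,g}=\begin{cases}W_h^f,&f(X_h,A_h)>g(X_h,A_h),\\ W_h^g,&\textnormal{otherwise}.\end{cases}\]
Weighting by $W_h^{f,g}$ simulates following the more optimistic of the two candidates until the end of the block. The evidence that $g$ provides against $f$ is
\[G_h(f,g)=(f-g)(X_h,A_h)\cdot W_h^{f,g}\cdot\Big(f(X_h,A_h)-\sum_{i=h}^{h^+-1}R_i-V_f(X_{h^+})\Big).\]
\begin{lemma}\label{lem:oracle}
Under~\eqref{eqn:realizable} and~\eqref{eqn:coverage}, for every $f\in\Fcal$ and every $h$,
\[\E[G_h(Q^\star,f)]\leq0\]
and
\[\E[G_h(f,Q^\star)]\geq\|f-Q^\star\|_h\Big(\|f-Q^\star\|_h-\sqrt C\,\|f-Q^\star\|_{h^+}\Big).\]
\end{lemma}
\noindent So the truth is never refuted, and the squared error of any candidate that is not refuted can grow by at most a factor $C$ per block as we move backward in time.

\subsection{A finite-sample algorithm}
To turn this into an algorithm, we replace $\E$ by the average $\E_n$ over the $n$ trajectories, and subtract a small quadratic term to absorb the sampling error. For $h$ in block $k$, let $w_h=\alpha^{-(T_k-1)}$. Define
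\begin{equation}\label{eqn:algorithm}
\widehat f\in\operatorname*{argmin}_{f\in\Fcal}\ \max_{g\in\Fcal,\ h\leq H}\ \frac1{w_h}\,\E_n\left[G_h(f,g)-\frac{(f-g)(X_h,A_h)^2}{4H}\right],\qquad\pih=\pi_{\widehat f}.
\end{equation}
If every block has length one, then all the weights equal one, and~\eqref{eqn:algorithm} uses neither $\pib$ nor $\alpha$.
\begin{theorem}\label{thm:upperbd}
Assume~\eqref{eqn:realizable} and~\eqref{eqn:coverage}, and that the propensities are almost surely at least $\alpha$. For any $\beta\in(0,1)$, with probability at least $1-\beta$, the policy~\eqref{eqn:algorithm} satisfies
\[J^\star-J(\pih)\leq38\sqrt{\frac{H^5\,\Gamma\,\log(2H|\Fcal|^2/\beta)}{n}}.\]
\end{theorem}

\subsubsection{Choosing the blocks}
Without the propensities we must use blocks of length one. With them, $\Gamma$ is made small by letting the block lengths decrease linearly, just as they do in the construction for Theorem~\ref{thm:known}.
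\begin{corollary}\label{cor:upperbd}
Let $\eps,\alpha\in(0,\frac12]$, and write $K=cH^5\eps^{-2}\log(H|\Fcal|/\eps)$ for a sufficiently large universal constant $c$. For any finite class $\Fcal$, a $(C,\eps)$-learner exists if $n\geq K\,C^H$, and a $(C,\eps,\alpha)$-learner exists if
\[n\geq K\,C\exp\left\{\sqrt{2H\log(1/\alpha)\log C}\right\}.\]
\end{corollary}
\noindent Taking $\alpha=1/C$ shows that $K\,C^{1+\sqrt{2H}}$ trajectories suffice whenever the propensities are known.

To compare the upper and lower bounds, let $n^\star$ be the smallest $n$ for which every class of at most $N$ functions with horizon $H$ has a $(C,\eps)$-learner. Define $n^\star_\alpha$ in the same way for $(C,\eps,\alpha)$-learners.
\begin{corollary}\label{cor:rates}
Fix $N\geq2$, $\eps\in(0,\frac1{64}]$, and $\alpha\in(0,\frac12]$, and let $H\to\infty$. If $C\to\infty$, then
\[1-32\eps-o(1)\leq\frac{\log n^\star}{H\log C}\leq1+o(1).\]
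If $\log C/\log H\to\infty$ and $\log C/H\to0$, then
\[\frac{\log n^\star_\alpha}{\sqrt{2H\log(1/\alpha)\log C}}\to1.\]
If instead $C=H^k$ for a fixed $k>3$, this last ratio lies between $\sqrt{1-2/k}-o(1)$ and $1+o(1)$.
\end{corollary}

\section{Discussion}
We have shown that realizability and coverage do not allow offline policy learning with a polynomial sample size, even from complete trajectories of a uniformly randomized experiment. Randomization with known probabilities is nonetheless valuable, since it lowers the exponent from order $H$ to order $\sqrt H$. The assumption that the state is fully observed is usually taken to rule out confounding. Lemma~\ref{keylemma} shows that it offers no such protection in finite samples, unless we also restrict how the logging policy may depend on the state.

Our results leave a gap for known propensities when $C$ is small. Theorem~\ref{thm:known} needs $C$ to be at least of order $H^3$, and for $C$ polynomial in $H$ the exponent is determined only up to the constant factor in Corollary~\ref{cor:rates}. We do not know whether a sample size polynomial in $H$ is possible for each fixed $C$. The obstacle in our construction is that a policy which always plays $1$ collects all the switches drawn during a block, so $C$ must grow with the block length. It would also be interesting to understand the intermediate case in which the logging policy is only known to be close to a member of some model class.

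\appendix

\section{Proofs of the lower bounds}

\subsection{Proof of Lemma~\ref{keylemma}}
We follow the finite-population argument of \citet[Lemma 1]{barber2020distribution}.

\paragraph{The state space and the class.}
Let $\Ocal_i$ be the set of observations appearing in $\Scal_i$, with $\Ocal_{H-1}=\emptyset$. Let $\Xcal_1=\{x_1\}$, and for $1\leq i\leq H-1$ let $\Xcal_{i+1}$ be a copy of
\[(\Ocal_i\times[0,1])\cup\{\win,\lose\}.\]
The states $\win$ and $\lose$ are absorbing. They yield rewards $+1$ and $-1$ at step $H$, and all other rewards are zero. To settle with payoff $+1$ or $-1$ now means to move to $\win$ or $\lose$.

Set $e_1=\delta$ and $e_0=\delta-\delta^2$. Let $\gamma_0=0$, and let $\gamma_1\in[\gamma,1]$ be the optimal expected payoff of the game. Define $\Fcal=\{f_0,f_1\}$ as follows. Both functions equal $1$ at $\win$ and $-1$ at $\lose$. At a state $(o,u)\in\Xcal_{i+1}$, $f_0$ is zero, and $f_1$ is the optimal action-value function of the game at stage $i$ and observation $o$, which is well defined by (i). Finally,
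\[f_j(x_1,a)=e_a\gamma_j+(1-e_a)\gamma/2.\]

\paragraph{Two MDPs for each population.}
Fix an integer $M$, and a collection $\Lcal$ of distinct tags $u^{(s,r)}\in[0,1]$, indexed by the game states $s$ of all stages and by $r=1,\dots,M$. For $s=(o,z)\in\Scal_i$, we say that each of the states $(o,u^{(s,r)})\in\Xcal_{i+1}$ \emph{represents} $s$. The remaining states $(o,u)$ will never be reached, and we let each of them represent some fixed element of $\Scal_i$ with observation $o$.

The MDP $\Mcal_{1,\Lcal}$ runs as follows. At $x_1$, action $a$ starts the game with probability $e_a$, and otherwise settles with bias $\gamma/2$. Whenever the game enters a state $s=(o,z)$, we draw an index $r$ uniformly from $\{1,\dots,M\}$ and move to $(o,u^{(s,r)})$. From a state representing $s$, we follow the rules of the game at $s$. The MDP $\Mcal_{0,\Lcal}$ is built in the same way from the fair version of the game, still using bias $\gamma/2$ at $x_1$. In both MDPs the logging policy is $\pib(\cdot\mid s)$ at states representing $s$, and is uniform at $x_1$, $\win$, and $\lose$. By backward induction, $\Mcal_{j,\Lcal}$ has $Q^\star=f_j$ at every state, so~\eqref{eqn:realizable} holds.

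Next we check~\eqref{eqn:coverage}. At $x_1$ the ratio of probabilities is at most $2$. Under the logging policy the game starts with probability $\bar e=\delta-\delta^2/2\leq\frac12$. Any policy in the MDP induces a randomized policy in the game, and the index $r$ is uniform given the game state. Hence, for $x=(o,u^{(s,r)})$, condition (ii) gives
\[\Prob_\pi\{X_{i+1}=x,A_{i+1}=a\}\leq\frac{\delta}{\bar e}\cdot C_0\cdot\Prob_{\pib}\{X_{i+1}=x,A_{i+1}=a\},\]
and $\delta/\bar e\leq1+\delta$. This applies to both MDPs, since the two versions of the game differ only in their payoffs.

Now consider $\win$ or $\lose$, at any step $h\geq2$. Let $\sigma=(1\pm\gamma/2)/2\geq\frac14$ be the probability of this outcome when settling at $x_1$. The state has probability at most $\sigma+\delta$ under any policy, and at least $(1-\bar e)\sigma$ under the logging policy. Including a factor $2$ for the action, the ratio is at most
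\[\frac{2(1+4\delta)}{1-\bar e}\leq2(1+4\delta)(1+2\delta)\leq2+28\delta.\]
Thus both MDPs satisfy~\eqref{eqn:coverage}.

\paragraph{A learner gives a test.}
Let $\widehat A$ be an action drawn from $\pih$ at $x_1$. In $\Mcal_{j,\Lcal}$ we have
\[f_j(x_1,j)-f_j(x_1,1-j)=\delta^2|\gamma_j-\gamma/2|\geq\delta^2\gamma/2,\]
and so $\E[J^\star-J(\pih)]\geq(\delta^2\gamma/2)\cdot\Prob\{\widehat A\neq j\}$. Since $\eps\leq\delta^2\gamma/8$, the guarantee~\eqref{eqn:learner} implies
\begin{equation}\label{eqn:test}
\Prob_{\Mcal_{j,\Lcal}}\{\widehat A\neq j\}\leq\tfrac14\quad\textnormal{for $j=0,1$ and every $\Lcal$}.
\end{equation}
If the logging policy of the game ignores the label, then the logging policy of the MDP is the same function for all $j$ and $\Lcal$. In that case a $(C,\eps,\alpha)$-learner also yields a single test, based only on the data, that satisfies~\eqref{eqn:test}.

\paragraph{Averaging over the population.}
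Now draw the tags independently and uniformly from $[0,1]$, so that they are almost surely distinct. Let $\overline P_j$ be the distribution of the $n$ trajectories from $\Mcal_{j,\Lcal}$, averaged over $\Lcal$. By~\eqref{eqn:test}, $\dtv(\overline P_0,\overline P_1)\geq\frac12$.

The game states, actions, payoffs, and indices $r$ in the sample are independent of $\Lcal$. At most $nH$ indices are drawn, so they are all distinct except with probability $(nH)^2/(2M)$. When they are distinct, the observed tags are conditionally independent and uniform. Therefore $\overline P_j$ is within $(nH)^2/(2M)$ in total variation of the distribution in which every tag is replaced by independent uniform noise. Under that distribution, the data can be generated from $n$ independent pairs (record, $Y$), together with extra randomness that does not depend on $j$. It follows that
\[\frac12\leq n\cdot\dtv(P,P^\circ)+\frac{(nH)^2}{M}.\]
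Neither the state space nor $\Fcal$ depends on $M$, so we may let $M\to\infty$ to obtain the lemma.

\subsection{Proof of Theorem~\ref{thm:unknown}}
Let $m=H-3$, and fix $p\in(0,1)$ and $\kappa\in(0,\frac12)$. Suppose that $Z\sim\textnormal{Bernoulli}(p)$, and that $A$ equals $Z$ with probability $1-\kappa$ and $1-Z$ otherwise. Write $q_a=\Prob\{Z=1\mid A=a\}$, so that
\[q_0<p<q_1=\frac{p(1-\kappa)}{p(1-\kappa)+(1-p)\kappa}.\]
Fix $t\in(p,q_1)$. For $1\leq i\leq m+1$, define
\[v_i(o)=\E\Big[\big(o+\textnormal{Binomial}(m+1-i,q_1)-tm\big)_+\Big],\qquad N_i=2m+1-i.\]
For $i\leq m$, let $d_i(o)=v_{i+1}(o+1)-v_{i+1}(o)$. Then $d_i(o)\in[0,1]$ and $v_i(o)=v_{i+1}(o)+q_1d_i(o)$.

\paragraph{The game.}
There are $m+1$ stages, with $\Scal_i=\{0,\dots,i-1\}\times\{0,1\}$. The first observation is $0$, and each new label is an independent $\textnormal{Bernoulli}(p)$ draw. The logging policy plays the current label with probability $1-\kappa$, and the other action with probability $\kappa$. From state $(o,z)$, under action $a$:
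\begin{itemize}
\item At a stage $i\leq m$, with probability $1/N_i$ the game settles with bias $(q_a-z)d_i(o)$. Otherwise it moves to observation $o+z$, with a new label.
\item At stage $m+1$, it settles with bias $v_{m+1}(o)/N_{m+1}=(o-tm)_+/m$.
\end{itemize}
All of these biases lie in $[-1,1]$.

To verify (i), we show that the optimal value at stage $i$ is $v_i(o)/N_i$. This holds at stage $m+1$. If it holds at stage $i+1$, then the optimal action-value at stage $i$ is
\[\frac{(q_a-z)d_i(o)}{N_i}+\frac{N_{i+1}}{N_i}\cdot\frac{v_{i+1}(o)+z\,d_i(o)}{N_{i+1}}=\frac{v_{i+1}(o)+q_ad_i(o)}{N_i}.\]
This does not depend on $z$, and its maximum, at $a=1$, is $v_i(o)/N_i$. By Jensen's inequality, the optimal expected payoff is $v_1(0)/(2m)\geq(q_1-t)/2$. Condition (ii) holds with $C_0=1/\kappa$, because $\Prob_\pi\{S_i=s\}$ is the same for all $\pi$.

Next we bound~\eqref{eqn:tv}. Given that a play settles at a stage $i\leq m$, and given its record, the label at stage $i$ has mean $q_{A_i}$. This is because the only part of the record that depends on this label is $A_i$. Hence $\E_P[Y\mid\textnormal{record}]=0$ for such plays. For a play that reaches stage $m+1$, the bias is zero unless the sum of the first $m$ labels exceeds $tm$. The Chernoff bound then gives $\dtv(P,P^\circ)\leq\frac12e^{-m\,\textnormal{kl}(t,p)}$, where $\textnormal{kl}$ is the relative entropy between Bernoulli distributions. By Lemma~\ref{keylemma},
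\begin{equation}\label{eqn:general}
n\geq e^{m\,\textnormal{kl}(t,p)}\quad\textnormal{if}\quad C\geq\max\Big\{\frac{1+\delta}\kappa,\,2+28\delta\Big\}\ \textnormal{ and }\ \eps\leq\frac{\delta^2(q_1-t)}{16}.
\end{equation}

\paragraph{Part (a).}
Choose $\delta\in(0,1]$ with $2+28\delta\leq C$, and set $\kappa=(1+\delta)/C<\frac12$. Take $p=\frac12$, so that $q_1=1-\kappa$, and let $t=(p+q_1)/2$. Then~\eqref{eqn:general} proves the claim with $\eps=\delta^2(q_1-t)/16$ and $c=\textnormal{kl}(t,\frac12)$.

\paragraph{Part (b).}
Let $\eta=16\eps\leq\frac14$. If $\eta C\leq4$, the claimed bound is at most $1$, so we may assume $\eta C>4$. Take $\delta=1$, $\kappa=2/C$, $p=\kappa/\eta<\frac12$, and $t=1-2\eta\geq\frac12$. Since $p\geq\kappa$,
\[1-q_1\leq\frac{(1-p)\kappa}{p(1-\kappa)}\leq\eta.\]
So $q_1-t\geq\eta$, and the conditions in~\eqref{eqn:general} hold. Finally, $\textnormal{kl}(t,p)\geq t\log(1/p)-\log2$, which gives
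\[e^{\textnormal{kl}(t,p)}\geq\frac12\Big(\frac{\eta C}2\Big)^{1-2\eta}\geq\frac\eta4\,C^{1-2\eta}=4\eps\,C^{1-32\eps}.\]

\subsection{Proof of Theorem~\ref{thm:known}}
Define
\[\rho=\frac{32H^2}{\alpha C}\leq\frac1{2H},\qquad\eta=\frac1{4H},\qquad\ell=\log(1/\rho),\qquad\lambda=\log(1/\alpha),\]
and note that $e^{\ell+\lambda}=C/(32H^2)$. Our goal is to show that $n\geq C^{-2}e^{\sqrt{2H\lambda\ell}}$. Let $j$ be the largest integer with
\begin{equation}\label{eqn:j}
j\ell+\ell+2\lambda\leq\sqrt{2H\lambda\ell}.
\end{equation}
If $j<0$, then $\sqrt{2H\lambda\ell}<\ell+2\lambda\leq2\log C$ and there is nothing to prove. So assume $j\geq0$, and let $B=j+2$.

\paragraph{The blocks.}
Divide the $H-2$ stages into $B$ consecutive blocks. Take $T_1=1$ and
\[T_k=1+\lceil(B-k)\ell/\lambda\rceil\quad\textnormal{for $2\leq k\leq B-1$},\]
and let block $B$ contain the remaining stages. At least one stage remains provided that $4+2j+j(j+1)\ell/(2\lambda)\leq H$. After multiplying by $2\lambda\ell$, this condition reads
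\[8\lambda\ell+4\lambda\cdot j\ell+(j\ell)^2+\ell\cdot j\ell\leq2H\lambda\ell.\]
Since $(\ell+2\lambda)^2\geq8\lambda\ell$, the left-hand side is at most $(j\ell+\ell+2\lambda)^2$, so the condition follows from~\eqref{eqn:j}.

\paragraph{The game.}
Each stage has three states: $\off$ (with a dummy label), $(\on,0)$, and $(\on,1)$. Define
\[\iota_k=\rho^{k-1}/2,\qquad b_k=(1-2\eta)^{B-k}\in[\tfrac12,1].\]
For each stage we draw, independently and in advance, a \emph{fresh state}. For a stage in block $k$, it equals $(\on,0)$ with probability $\iota_k\eta$, equals $(\on,1)$ with probability $\iota_k(1-\eta)$, and is $\off$ otherwise. The game starts in the fresh state of stage $1$, and the logging policy plays $1$ with probability $\alpha$ in every state. The rules are:
\begin{itemize}
\item At a stage that is not the last of its block, the state stays the same if it is $\on$ and the action is $1$. Otherwise the game moves to the next fresh state.
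\item At the last stage of a block $k<B$, the action is ignored. From $\off$, the game moves to the next fresh state. From $(\on,0)$, it settles with bias $b_k$. From $(\on,1)$, it settles with bias $-b_k$ with probability $\eta/(1-\eta)$, and otherwise moves to $(\on,0)$.
\item At the last stage of block $B$, the game settles with bias $b_B=1$ if the state is $\on$, and with bias $0$ if it is $\off$.
\end{itemize}
We will use twice the bound
\begin{equation}\label{eqn:later}
\Prob\{\textnormal{some fresh state after stage $1$ is $\on$}\}\leq H\rho/2\leq\tfrac14.
\end{equation}

\paragraph{Condition (i).}
We show by backward induction that both $\on$ states have optimal value $b_k$ throughout block $k$, and that $\off$ has optimal value in $[0,\frac14]$. This is clear at the final stage. At earlier stages, the value of $\off$ is an average of values at the next stage, so it is nonnegative. It is at most $\frac14$ by~\eqref{eqn:later}, since a play that stays $\off$ settles with bias zero.

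At the last stage of a block $k<B$, the state $(\on,0)$ has value $b_k$, and $(\on,1)$ has value
\[-\frac{\eta}{1-\eta}\,b_k+\frac{1-2\eta}{1-\eta}\,b_{k+1}=b_k.\]
At any other stage of block $k$, in either $\on$ state, action $1$ has value $b_k\geq\frac12$ and action $0$ has the same value as $\off$. This completes the induction, and shows that the action-values do not depend on the label. The optimal expected payoff is at least $\iota_1b_1\geq\frac14$, so we may take $\gamma=\frac14$.

\paragraph{Condition (ii).}
At stage $1$ the state has the same distribution under all policies. Consider a stage $i$ in a block $k\geq2$. An $\on$ state that survives a block boundary receives label $0$, so it cannot survive a second boundary. Hence $S_i$ can be $\on$ only if some fresh state in block $k-1$ or block $k$ is $\on$, and
\begin{equation}\label{eqn:on}
\Prob_\pi\{\textnormal{$S_i$ is $\on$}\}\leq H\iota_{k-1}\quad\textnormal{for every policy $\pi$}.
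\end{equation}
On the other hand, by~\eqref{eqn:later} and $\iota_1=\frac12$, all fresh states are $\off$ with probability at least $\frac14$. So $\Prob_{\pib}\{S_i=\off\}\geq\frac14$. Moreover, if the fresh states before stage $i$ are all $\off$, then $S_i$ is the fresh state of stage $i$. So each of the two $\on$ states has probability at least $\iota_k\eta/4$ under $\pib$. Each action has propensity at least $\alpha$, and therefore (ii) holds with
\[C_0=\frac{4H}{\rho\eta\alpha}=\frac{16H^2}{\rho\alpha}=\frac C2.\]

\paragraph{The distance to the fair version.}
Call a play \emph{exceptional} if either of the following holds:
\begin{itemize}
\item for some $2\leq k\leq B-1$, the state is $\on$ at the first stage of block $k$, and the first $T_k-1$ actions of that block all equal $1$;
\item the state is $\on$ at the final stage.
\end{itemize}
Whether a play is exceptional is determined by its record. We claim that $\E_P[Y\mid\textnormal{record}]=0$ for all other plays.

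If such a play reaches the final stage, then it is $\off$ there and settles with bias zero. Otherwise it settles from an $\on$ state at the last stage of some block $k<B$. If $k=1$, this state is fresh. If $k\geq2$, then at some earlier stage of block $k$ the state was $\off$ or the action was $0$, and the current state is the fresh state that followed the last such stage. In either case, the observations and actions so far depend on that fresh state only through the fact that it is $\on$. Given them, its label is therefore $0$ with probability $\eta$, and the expectation of $Y\cdot\mathbf{1}\{\textnormal{the game settles at this stage}\}$ is
\[\eta\,b_k-(1-\eta)\cdot\frac\eta{1-\eta}\,b_k=0.\]
This proves the claim.

By our choice of block lengths, $\alpha^{T_k-1}\leq\rho^{B-k}$ for $2\leq k\leq B-1$. So by~\eqref{eqn:on}, a play is exceptional with probability at most
\[\sum_{k=2}^{B-1}H\iota_{k-1}\alpha^{T_k-1}+H\iota_{B-1}\leq\frac{H^2\rho^{B-2}}2,\]
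and~\eqref{eqn:tv} gives $\dtv(P,P^\circ)\leq H^2e^{-j\ell}/4$. We now apply Lemma~\ref{keylemma} with $\delta=1$ and $\gamma=\frac14$. The maximality of $j$ in~\eqref{eqn:j} gives $j\ell>\sqrt{2H\lambda\ell}-2(\ell+\lambda)$, and hence
\[n\geq\frac{2e^{j\ell}}{H^2}\geq\frac2{H^2}\Big(\frac{32H^2}C\Big)^2e^{\sqrt{2H\lambda\ell}}\geq C^{-2}e^{\sqrt{2H\lambda\ell}}.\]

\section{Proofs of the upper bounds}
Write $V^\star=V_{Q^\star}$. We will use coverage in the following form: for any bounded function $\Delta$, any policy $\pi$, and any step $h$,
\begin{equation}\label{eqn:change}
\E_\pi\Big[\max_a\Delta(X_h,a)^2\Big]\leq C\,\|\Delta\|_h^2.
\end{equation}
This follows by applying~\eqref{eqn:coverage} to the policy that follows $\pi$ before step $h$ and then picks the maximizing action.

\subsection{Proof of Lemma~\ref{lem:oracle}}
Given the trajectory up to $(X_h,A_h)$, weighting by $W_h^g$ gives the distribution of $(R_h,\dots,R_{h^+-1},X_{h^+})$ that results from following $\pi_g$ after step $h$. In particular, $W_h^g$ has conditional mean one. No policy does better than the optimal one, so
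\[\E\Big[W_h^g\Big(Q^\star(X_h,A_h)-\sum_{i=h}^{h^+-1}R_i-V^\star(X_{h^+})\Big)\ \Big|\ X_h,A_h\Big]\geq0\]
for every $g\in\Fcal$, with equality if $g=Q^\star$. On the event $\{Q^\star(X_h,A_h)>f(X_h,A_h)\}$, the statistic $G_h(Q^\star,f)$ uses $g=Q^\star$, so its conditional mean is zero. On the complementary event, the nonnegative quantity above is multiplied by $(Q^\star-f)(X_h,A_h)\leq0$. This proves the first claim.

For the second, write $\Delta=f-Q^\star$, $D=\Delta(X_h,A_h)$, and $W=W_h^{f,Q^\star}$. Whenever $D\neq0$ we also have $W=W_h^{Q^\star,f}$, so the rewards cancel in the sum
\[G_h(f,Q^\star)+G_h(Q^\star,f)=WD^2-WD\cdot(V_f-V^\star)(X_{h^+}).\]
We have $\E[WD^2]=\|\Delta\|_h^2$. Weighting by $W$ gives the distribution of $X_{h^+}$ under a history-dependent policy, and $|V_f(x)-V^\star(x)|\leq\max_a|\Delta(x,a)|$. So~\eqref{eqn:change} yields
\[\E\big[W\cdot(V_f-V^\star)(X_{h^+})^2\big]\leq C\,\|\Delta\|_{h^+}^2.\]
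By the Cauchy--Schwarz inequality,
\[\E[G_h(f,Q^\star)]+\E[G_h(Q^\star,f)]\geq\|\Delta\|_h^2-\sqrt C\,\|\Delta\|_h\|\Delta\|_{h^+},\]
and the second claim now follows from the first.

\subsection{Proof of Theorem~\ref{thm:upperbd}}
Let $\theta=1/(4H)$ and $\Lambda=\log(2H|\Fcal|^2/\beta)$. Fix $f,g,h$, and write $D=(f-g)(X_h,A_h)$, $W=W_h^{f,g}$, and $\widetilde G_h(f,g)=G_h(f,g)-\theta D^2$.

We have $|D|\leq2$ and $0\leq W\leq w_h$, and $W$ has mean one given $(X_h,A_h)$. The last factor in the definition of $G_h$ is at most $3$ in absolute value. Therefore
\[|\widetilde G_h(f,g)|\leq|D|(3W+1)\leq8w_h,\qquad\E\big[\widetilde G_h(f,g)^2\big]\leq(9w_h+7)\|f-g\|_h^2\leq16w_h\|f-g\|_h^2.\]
By Bernstein's inequality and a union bound, with probability at least $1-\beta$, for all $f,g,h$,
\begin{equation}\label{eqn:bernstein}
\big|(\E_n-\E)\widetilde G_h(f,g)\big|\leq\|f-g\|_h\sqrt{\frac{32w_h\Lambda}n}+\frac{32w_h\Lambda}{3n}\leq\theta\|f-g\|_h^2+\frac{43Hw_h\Lambda}n,
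\end{equation}
where the last step uses $xy\leq\theta x^2+y^2/(4\theta)$. We work on this event for the rest of the proof.

By~\eqref{eqn:bernstein} and the first part of Lemma~\ref{lem:oracle}, the objective in~\eqref{eqn:algorithm} is at most $43H\Lambda/n$ at $f=Q^\star$. The same bound then holds at the minimizer $\widehat f$. Let $\Delta=\widehat f-Q^\star$. Taking $g=Q^\star$ and using~\eqref{eqn:bernstein} again,
\[\E[G_h(\widehat f,Q^\star)]\leq2\theta\|\Delta\|_h^2+\frac{86Hw_h\Lambda}n,\]
where the expectation is over a new trajectory. Combining this with the second part of Lemma~\ref{lem:oracle} gives
\[(1-2\theta)\|\Delta\|_h^2\leq\sqrt C\,\|\Delta\|_h\|\Delta\|_{h^+}+\frac{86Hw_h\Lambda}n,\]
and solving this quadratic inequality yields
\[\|\Delta\|_h\leq\frac1{1-2\theta}\left(\sqrt C\,\|\Delta\|_{h^+}+\sqrt{\frac{86Hw_h\Lambda}n}\right).\]
We iterate this bound along the blocks, using $(1-2\theta)^{-H}\leq2$. For $h$ in block $k$,
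\[\sqrt C\,\|\Delta\|_h\leq2\sum_{j=k}^B\sqrt{\frac{86H\,C^{j-k+1}\alpha^{-(T_j-1)}\Lambda}n}\leq2H\sqrt{\frac{86H\,\Gamma\Lambda}n}.\]

Finally, since $\pih$ is greedy for $\widehat f$, we have $V^\star(x)-Q^\star(x,\pih(x))\leq2\max_a|\Delta(x,a)|$. Telescoping the Bellman equation along a trajectory of $\pih$, and then applying Jensen's inequality and~\eqref{eqn:change}, we obtain
\[J^\star-J(\pih)=\sum_{h=1}^H\E_{\pih}\big[V^\star(X_h)-Q^\star(X_h,A_h)\big]\leq2\sum_{h=1}^H\sqrt C\,\|\Delta\|_h\leq4\sqrt{\frac{86H^5\,\Gamma\Lambda}n}.\]
Since $4\sqrt{86}<38$, the theorem follows.

\subsection{Proofs of Corollaries~\ref{cor:upperbd} and~\ref{cor:rates}}
Apply Theorem~\ref{thm:upperbd} with $\beta=\eps/4$. Since $J^\star-J(\pih)\leq2$ always, we obtain~\eqref{eqn:learner} as soon as
\[n\geq76^2H^5\eps^{-2}\,\Gamma\log(8H|\Fcal|^2/\eps),\]
and so $n\geq K\Gamma$ suffices. If the propensities are unknown, we use blocks of length one and apply the theorem with $\alpha=1/C$. This gives $\Gamma=C^H$.

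If they are known, write $\ell=\log C$, $\lambda=\log(1/\alpha)$, and $x=\ell+\sqrt{2H\lambda\ell}$. For $1\leq k\leq x/\ell$, let $T_k=1+\lfloor(x-k\ell)/\lambda\rfloor$. Then $C^k\alpha^{-(T_k-1)}\leq e^x$ for each $k$, and
\[\sum_kT_k\geq\sum_k\frac{x-k\ell}\lambda\geq\frac1\lambda\int_1^{x/\ell}(x-s\ell)\;\mathsf{d}s=\frac{(x-\ell)^2}{2\lambda\ell}=H.\]
Cutting these blocks off at step $H$ gives a partition with $\Gamma\leq e^x$, which proves Corollary~\ref{cor:upperbd}.

For Corollary~\ref{cor:rates}, take logarithms in Theorem~\ref{thm:unknown}(b), Theorem~\ref{thm:known}, and Corollary~\ref{cor:upperbd}. With $N,\eps,\alpha$ fixed and $H$ large, in the respective regimes we obtain
\[(H-3)\big((1-32\eps)\log C-O(1)\big)\leq\log n^\star\leq H\log C+O(\log H)\]
and
\[\sqrt{2H\lambda\big(\log C-2\log H-O(1)\big)}-2\log C\leq\log n^\star_\alpha\leq\sqrt{2H\lambda\log C}+\log C+O(\log H).\]
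Dividing by $H\log C$ and by $\sqrt{2H\lambda\log C}$, respectively, gives the stated limits.

\end{document}
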